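\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\ccab}{\mathcal{C}_{\alpha,\beta}}
\newcommand{\Exp}{\mathsf{E}}
\newcommand{\Pro}{\mathsf{P}}
\newcommand{\Qro}{\mathsf{Q}}
\newcommand{\Hyp}{\mathsf{H}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\begin{center}
\large\bf A DIMENSION-FREE WALD--WOLFOWITZ THEOREM\\ FOR COMPOSITE HYPOTHESES
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\medskip

\begin{quotation}\small
\noindent{\it Abstract:} We study sequential tests of two composite hypotheses, finite or compact, at fixed error levels $\alpha$ and $\beta$. First, we show that every sequential test is matched by a mixture likelihood ratio test with constant thresholds. The mixture test obeys the same error bounds, and under all distributions simultaneously its expected sample size is at most $1+Cb/L$ times as large. Here $L=\min\{|\log\alpha|,|\log\beta|\}$, $C$ is an absolute constant, and $b$ measures the size of the log-likelihood ratio of one observation. The bound does not involve the cardinality, dimension, smoothness or separation of the hypotheses, and its order cannot be improved. Second, the minimax expected sample size equals, within a factor $1+O(b/\sqrt L)$, the fixed sample size needed for power $1/2$. Third, uniform weights suffice in symmetric problems. For Gaussian multichannel detection this yields the optimal expected sample sizes uniformly in the number of channels. The proofs replace renewal theory by the tensorization of entropy and variance.

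\smallskip
\noindent{\it Key words and phrases:} Complete class, Entropy method, Minimax sequential tests, Mixture-based tests, Multichannel detection, Non-asymptotic optimality.
\end{quotation}

\section{Introduction}

Suppose that i.i.d.\ observations $X_1,X_2,\dots$ with an unknown density $f$ arrive one at a time, and that we must decide between $\Hyp_0:f\in\cA_0$ and $\Hyp_1:f\in\cA_1$. A \emph{sequential test} $\delta=(T,d_T)$ stops at time $T$ and accepts $\Hyp_{d_T}$. We write $\Pro_f$ and $\Exp_f$ for probability and expectation under $f$, and we set
\[
\ccab=\Bigl\{\delta:\ \sup_{f\in\cA_0}\Pro_f(d_T=1)\le\alpha,\quad \sup_{f\in\cA_1}\Pro_f(d_T=0)\le\beta\Bigr\}.
\]
When both hypotheses are simple, the theorem of Wald and Wolfowitz (1948) says that no test improves on the Sequential Probability Ratio Test (SPRT). For composite hypotheses, Wald (1947) proposed to average the likelihood over each hypothesis and to compare the ratio of the averages with constant thresholds. Such \emph{mixture tests} also underlie the tests of power one of Robbins (1970). The basic question about them is how much can be gained by using any other test.

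The known answers hold the hypotheses fixed and let the error probabilities, or the sampling cost, tend to zero. Schwarz (1962), Kiefer and Sacks (1963), Lorden (1967), Zerdy (1980) and Lai (1988) obtained asymptotically Bayes tests. Lorden (1977) reached an $o(1)$ excess sample size for finitely many densities, and Pollak (1978) did so for open-ended tests in one-parameter exponential families. The closest work to ours is that of Fellouris and Tartakovsky (2013), who test a simple null against $K$ alternatives. They prove that mixture tests are optimal within $O(1)$ under each alternative, and within $o(1)$ for weighted and minimax criteria. Under the null they obtain $O(1)$ when the closest alternative is unique, and first-order optimality otherwise. Related results for a fixed number of data streams are due to Fellouris and Tartakovsky (2016) and Liu and Song (2026). For general hypotheses, the first-order term of the optimal sample size as $\alpha\to0$ is studied by Agrawal, Ram and Ramdas (2025) and identified by Degenne and Serr\'e (2026). Mixture likelihood ratios are also known to maximize expected logarithmic growth at a fixed sample size (Gr\"unwald, de Heide and Koolen (2024)).

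In all these results on the expected sample size, the remainder depends on the hypotheses. It is therefore not controlled when the hypotheses are large in comparison with the error levels. For example, Fellouris and Tartakovsky (2013, Section 5) point out that the choice of weights matters only if $|\log\alpha|$ is not much larger than $\log K$, and expansions for fixed $K$ do not cover this range.

In the present paper we give an answer that is non-asymptotic and does not depend on the size of the hypotheses. Our first result (Theorem~\ref{T1}) is that for every $\delta\in\ccab$ there is a mixture test $(M,d_M)\in\ccab$ such that
\begin{equation}\label{main}
\Exp_f[M]\le\Bigl(1+\frac{Cb}{\min\{|\log\alpha|,|\log\beta|\}}\Bigr)\Exp_f[T]\qquad\text{for all } f .
\end{equation}
The constant $C$ is absolute, and $f$ may range over an indifference zone as well as over the two hypotheses. The number $b$ describes a single observation. It can be any bound on the log-likelihood ratios. For Gaussian observations in any dimension, it can be $6(1+D^2)$, where $D$ is the diameter of the set of means. Without any condition on the log-likelihood ratios, \eqref{main} holds with an absolute constant as the factor. Thus mixture tests form an almost complete class. In particular, they almost solve every Bayes or minimax problem for the expected sample size in $\ccab$, including that of Kiefer and Weiss (1957).

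Our second result (Theorem~\ref{T2}) identifies the minimax expected sample size under $\Hyp_1$ with the \emph{fixed} sample size needed for level $\alpha$ and power $1/2$, and similarly under $\Hyp_0$. One mixture test attains both values. Hence sharp fixed-sample testing bounds carry over to sequential tests with the same leading constant. Finally, we show that in symmetric problems Wald's test with uniform weights is almost minimax. For the detection of a Gaussian signal in one of $K$ channels, with Kullback--Leibler information $I$, the optimal expected sample sizes are asymptotic to
\[
\frac{|\log\alpha|+\log K}{I}\qquad\text{and}\qquad \frac{\bigl(\sqrt{|\log\beta|}+\sqrt{\log K}\bigr)^2}{I},
\]
uniformly in $K$.

The idea of the proof is as follows. By a change of measure, a competing test can rarely stop before the mixture statistic is close to its threshold. It can gain only if the statistic lingers there. Under each null density, the event that the statistic is this large has very small probability, so tensorization of entropy forces the statistic to be sensitive to individual observations. By exchangeability, this sensitivity equals the sensitivity to the \emph{last} observation, whose sum over time is the quadratic variation of a bounded martingale. This bounds the time spent near the threshold, measured on a logarithmic scale. The step from sensitivity to a short transition is borrowed from the theory of sharp thresholds (Friedgut and Kalai (1996), Rossignol (2006)). We are not aware of an earlier use of it for expected sample sizes.

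Section~\ref{S2} contains the definitions and our assumption. Section~\ref{S3} bounds the operating characteristics of mixture tests, and Section~\ref{S4} establishes their optimality. Section~\ref{S5} treats symmetric problems, and Section~\ref{S6} concludes.

\section{Notation, Assumptions and Definitions}\label{S2}

\subsection{Mixture tests}
Let $\cA\supset\cA_0\cup\cA_1$ be a class of positive densities with respect to a $\sigma$-finite measure $\nu$. Its members outside $\cA_0\cup\cA_1$, if there are any, form an indifference zone. The class $\cA$ is finite, except in Section~\ref{S43}. The letter $C$ denotes absolute constants whose values may change from line to line.

To allow randomized tests, we attach an independent uniform variable to each observation and include it in the observed filtration $\{\cF_t\}$. Stopping times take values in $\{1,2,\dots,\infty\}$, and a decision is made only if $T<\infty$. For a test $\delta$ and $j=0,1$, we set $T^j=T$ on $\{d_T=j\}$ and $T^j=\infty$ elsewhere.

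A \emph{weight} on a set of densities is a probability vector on it, possibly with zero components. For weights $u$ and $w$, let
\[
Z_t(u,w)=\log\frac{\sum_f u_f\prod_{n\le t}f(X_n)}{\sum_g w_g\prod_{n\le t}g(X_n)},\qquad Z_0(u,w)=0 .
\]
A \emph{mixture test} is specified by weights $u_0,u_1$ on $\cA$, $w_0$ on $\cA_0$ and $w_1$ on $\cA_1$, through
\begin{gather*}
M^1=\inf\{t:Z_t(u_1,w_0)\ge|\log\alpha|+1\},\qquad M^0=\inf\{t:Z_t(u_0,w_1)\ge|\log\beta|+1\},\\
M=\min\{M^0,M^1\},\qquad d_M=\one\{M^1\le M^0\}.
\end{gather*}
If $\cA_0$ is a singleton and $u_j$ is supported on $\cA_j$, this is the MiLRT of Fellouris and Tartakovsky (2013) with thresholds $e/\alpha$ and $e/\beta$. If $u_0=u_1$, it is a mixture version of the 2-SPRT of Lorden (1976).

\subsection{The size of one observation}
Let $b\ge1$ and $N\in[1,\infty]$. In the results below, $N$ is an upper bound on the relevant expected sample sizes. We use the following assumption.

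\smallskip
\noindent(A) For all $p,q$ in the convex hull of $\cA$ and all $\pi\in(0,1)$,
\[
\pi(1-\pi)\int\frac{(q-p)^2}{\pi q+(1-\pi)p}\Bigl(\log^2\frac qp-b^2\Bigr)d\nu\le\frac{b^2}{N}.
\]

\noindent The next lemma gives sufficient conditions that involve only pairs of densities.

\begin{lemma}\label{L1}
Assumption {\rm(A)} holds in each of the following cases.
\begin{enumerate}
\item[(i)] $|\log(f/g)|\le b$ for all $f,g\in\cA$, and $N=\infty$.
\item[(ii)] $\cA$ consists of Gaussian densities on $\mathbb R^d$ with identity covariance whose means are at most $D$ apart, $b=6(1+D^2)$, and $N=\infty$.
\item[(iii)] $\int f\,\{(\log^+(f/g))^2-b^2\}^+\,d\nu\le b^2/(2N)$ for all $f,g\in\cA$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $m=\pi q+(1-\pi)p$ and $Y=\log(q/p)$. Case (i) is immediate, since $|Y|\le b$.

In case (iii), note that $\pi(1-\pi)(q-p)^2/m$ is at most $q$ when $Y>0$ and at most $p$ when $Y<0$. The function $x\{(\log^+x)^2-b^2\}^+$ is convex, so the integral in (iii) is jointly convex in $(f,g)$. The bound in (iii) therefore extends to $(q,p)$ and $(p,q)$, and (A) follows.

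In case (ii), let $h=\int(\sqrt q-\sqrt p)^2d\nu$, so that $h\le\int(q-p)^2/m\,d\nu$. Represent the observation as the value at time $1$ of a Brownian motion whose drift is drawn from the mixing distribution of $q$ or of $p$. Let $\Qro$ and $\Pro$ be the two path laws, and let $\zeta_s$ be their log-likelihood ratio on $[0,s]$. It is continuous, $\zeta_0=0$ and $\zeta_1=Y$. With $\tau=\inf\{s:\zeta_s=1\}$ we have $\Qro(\tau\le1)=e\,\Pro(\tau\le1)$. The data processing inequality for the Hellinger distance gives
\[
h\ge(1-e^{-1/2})^2\,\Qro(\tau\le1)\ge\Qro(\tau\le1)/7 .
\]
Given the path up to $\tau\le 1$, the variable $e^{\zeta_1-\zeta_\tau}$ is again a likelihood ratio of two Gaussian mixtures. By joint convexity of $\int q^4/p^3$, its third moment under $\Qro$ is at most $e^{6D^2}$. Hence $\int_{Y>1}e^{3Y}q\,d\nu\le7e^{3+6D^2}h$. With $y=5+6D^2$,
\[
\int_{Y>y}\frac{(q-p)^2}{m}Y^2d\nu\le\int_{Y>y}Y^2e^Yq\,d\nu\le e^{-y}\int_{Y>1}e^{3Y}q\,d\nu\le h .
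\]
The same bound holds on $\{Y<-y\}$. Thus $\int Y^2(q-p)^2/m\,d\nu\le(y^2+2)\int(q-p)^2/m\,d\nu$, and $y^2+2\le b^2$.
\end{proof}

If $\int f(f/g)^\lambda d\nu\le c$ for all $f,g\in\cA$ and some $\lambda>0$, then (iii) holds with $b=O(\log 2N)$, where the constant depends only on $\lambda$ and $c$. This covers, for instance, any number of exponential channels with bounded signal strengths. The proof of (ii) is related to the comparison of divergences between Gaussian mixtures by Jia, Polyanskiy and Wu (2023).

\subsection{Elements of the entropy method}
For $x,y>0$, let $\mathcal D(x,y)=x\log(x/y)-x+y\ge0$. Let $F$ be a bounded function of independent variables $X_1,\dots,X_t$, and let $F^{(i)}$ be a bounded function of all of them except $X_i$. Then
\[
\operatorname{Var}F\le\sum_i\Exp[(F-F^{(i)})^2],\qquad \Exp[\mathcal D(F,\Exp F)]\le\sum_i\Exp[\mathcal D(F,F^{(i)})],
\]
where the functions are positive in the second inequality. These are the Efron--Stein inequality and the tensorization of entropy; see Boucheron, Lugosi and Massart (2013, Theorems 3.1, 4.10 and 6.6). In particular, if each $F_t$ is a bounded \emph{symmetric} function of $X_1,\dots,X_t$, then for every $f$
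\begin{align}
\operatorname{Var}_fF_t&\le t\,\Exp_f[(F_t-F_{t-1})^2],\label{ES}\\
\Exp_f[\mathcal D(F_t,\Exp_fF_t)]&\le t\,\Exp_f[\mathcal D(F_t,F_{t-1})].\label{ENT}
\end{align}
We also need the inequality
\begin{equation}\label{taylor}
\mathcal D(x^2,y^2)\le2\bigl(1+\log^+(x/y)\bigr)(x-y)^2 .
\end{equation}
It follows from Taylor's formula, because $r\mapsto\mathcal D(r^2,1)$ and its derivative vanish at $1$, and its second derivative is $4(1+\log r)$.

\section{Non-asymptotic Bounds for the Operating Characteristics}\label{S3}

In this section we study $M^1$. The results for $M^0$ follow by exchanging the hypotheses. Let $\alpha\le1/8$ and $L=|\log\alpha|$. For weights $u$ on $\cA$ and $w$ on $\cA_0$, write
\[
Z_t=Z_t(u,w),\qquad Y_t=Z_t-Z_{t-1},\qquad \Qro=\sum_fu_f\Pro_f,\qquad \Pro=\sum_gw_g\Pro_g ,
\]
and $M^1=\inf\{t:Z_t\ge L+1\}$. Note that $Z_t$ is a symmetric function of $X_1,\dots,X_t$. We say that a stopping time $\sigma$ has \emph{level} $\gamma$ if $\Pro_g(\sigma<\infty)\le\gamma$ for all $g\in\cA_0$.

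Since $e^{Z_t}$ is the likelihood ratio of $\Qro$ to $\Pro$, Wald's likelihood ratio identity gives, for every real $x$ and every stopping time $\sigma$,
\begin{gather}
\Pro(\sup\nolimits_tZ_t\ge x)\le e^{-x},\label{ville}\\
\Qro(Z_t\le x\text{ for some }t\ge\sigma)\le e^x\,\Pro(\sigma<\infty).\label{cm}
\end{gather}

\subsection{Bounds for the error probabilities}
Inequality \eqref{ville} controls only an average over $\cA_0$. We call $(u,w)$ \emph{calibrated} if
\begin{equation}\label{cal}
\Pro_g(\sup\nolimits_tZ_t>x+\log2)\le e^{-x}\qquad\text{for all }g\in\cA_0\text{ and }x\in\{L,L/2\}.
\end{equation}
In this case $M^1$ has level $\alpha$. If $\cA_0$ is a singleton, every pair is calibrated.

The next lemma produces calibrated weights, and it turns a bound on a $u$-average into a bound for every density. Its proof uses the map of Nash (1951).

\begin{lemma}\label{L2}
Let $\cB\subset\cA$ be nonempty. For $f\in\cB$, let $\Phi_f(u,w)\in[0,\infty]$ be a lower semicontinuous function of the weights $u$ on $\cB$ and $w$ on $\cA_0$. If $\sum_fu_f\Phi_f(u,w)\le c$ for every calibrated pair, then some calibrated pair satisfies $\Phi_f(u,w)\le c$ for all $f\in\cB$.

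The same holds for functions of $(u,w_0,w_1)$, where $(u,w_0)$ is to be calibrated for $(\cA_0,\alpha)$ and $(u,w_1)$ for $(\cA_1,\beta)$.
\end{lemma}

\begin{proof}
Consider triples of weights $x=(u,w',w'')$, and set $w=(w'+w'')/2$. To the coordinates $u_f$, $w_g'$ and $w_g''$ we attach, respectively, the sets of all $x$ for which
\[
\Phi_f(u,w)>c,\qquad \Pro_g\bigl(\sup\nolimits_tZ_t(u,w')>L\bigr)>e^{-L},\qquad \Pro_g\bigl(\sup\nolimits_tZ_t(u,w'')>L/2\bigr)>e^{-L/2}.
\]
These sets are open, by Fatou's lemma and the continuity of $Z_t$ in the weights. For each coordinate $i$, choose a continuous function $h_i\ge0$ that is positive exactly on the attached set.

By Brouwer's theorem, the map $x_i\mapsto(x_i+h_i(x))/(1+\sum_kh_k(x))$ has a fixed point, where $k$ runs over the coordinates of the same weight as $i$. There $x_i\sum_kh_k=h_i$. So, for each of the three weights, either all its $h_i$ vanish, or $h_i>0$ whenever $x_i>0$.

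For $w'$ and $w''$, the second possibility contradicts \eqref{ville}. Since
\[
Z_t(u,w)\le\log2+\min\{Z_t(u,w'),Z_t(u,w'')\},
\]
the pair $(u,w)$ is calibrated. The hypothesis of the lemma now excludes the second possibility for $u$ as well. For the last assertion, use five weights in place of three.
\end{proof}

The functions $\Pro_f(M^1>t)$, $\Exp_f[M^1]$ and $\Exp_f[M]$ are lower semicontinuous in the weights, because the events $\{M^1>t\}$ and $\{M>t\}$ are defined by finitely many strict inequalities.

\subsection{Time spent near the threshold}
For real $a$, let $\Exp^a$ denote integration with respect to the finite measure $\Qro+e^a\Pro$, and set
\[
\pi_t=\pi_t^a=\frac{1}{1+e^{a-Z_t}},\qquad V_t=V_t^a=(\pi_t-\pi_{t-1})^2 .
\]

\begin{lemma}\label{L3}
For every $a$ and every stopping time $\tau$,
\begin{equation}\label{qv}
\Exp^a\sum_{t\ge1}V_t\le1,\qquad \Exp^a\sum_{t>\tau}V_t\le e^a\,\Pro(\tau<\infty).
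\end{equation}
If {\rm(A)} holds, then
\begin{equation}\label{qv2}
\Exp^a\sum_{t\le512N}Y_t^2V_t\le513\,b^2 .
\end{equation}
\end{lemma}

\begin{proof}
The process $\pi_t$ is the density of $\Qro$ with respect to $\Qro+e^a\Pro$ on $\cF_t$. It is therefore a $[0,1]$-valued martingale under this measure, with $\Exp^a[\pi_t]=1$. Orthogonality of increments gives $\Exp^a\sum_tV_t\le\sup_t\Exp^a[\pi_t^2]\le1$, as well as
\[
\Exp^a\sum_{t>\tau}V_t\le\Exp^a[\pi_\tau(1-\pi_\tau);\tau<\infty]\le\Exp^a[1-\pi_\tau;\tau<\infty]=e^a\,\Pro(\tau<\infty).
\]
Let $q$ and $p$ be the conditional densities of $X_t$ given $\cF_{t-1}$ under $\Qro$ and $\Pro$. Both lie in the convex hull of $\cA$. With $\pi=\pi_{t-1}$, the conditional density under $\Qro+e^a\Pro$ is $m=\pi q+(1-\pi)p$. Moreover, $Y_t=\log(q/p)$ and $\pi_t-\pi_{t-1}=\pi(1-\pi)(q-p)/m$, evaluated at $X_t$. Hence (A) yields
\[
\Exp^a[(Y_t^2-b^2)V_t]\le\frac{b^2}N\,\Exp^a[\pi_{t-1}(1-\pi_{t-1})]\le\frac{b^2}N .
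\]
Summing over $t$ and using \eqref{qv} proves \eqref{qv2}.
\end{proof}

The following lemma is the main step. It bounds the logarithmic time that $Z$ spends in a unit interval after a competing test has stopped.

\begin{lemma}\label{L4}
Suppose that {\rm(A)} holds, $L\ge30$, $(u,w)$ is calibrated and $\sigma$ has level $e^{-L}$. Then, for every $a\ge7L/8$,
\[
\sum_{t\le512N}\frac1t\,\Qro(\sigma\le t,\ a\le Z_t<a+1)\le\frac{Cb}{L}\,e^{-(L-a)^+/4}.
\]
\end{lemma}

\begin{proof}
Let $y=(L-a)^+$ and $\eps=e^{-y/2}$, so that $e^{-L/16}\le\eps\le1$. Assume first that $a\le L$.

\smallskip
\emph{Step 1: symmetrization of $\sigma$.} Let $\cG_t$ be generated by the symmetric functions of $X_1,\dots,X_t$ and by $X_{t+1},X_{t+2},\dots$. These $\sigma$-fields decrease in $t$. Let $\phi_0=0$, and let $\phi_t$ be the average of $\Pro(\sigma\le t\mid X_1,\dots,X_t)$ over all permutations of the $t$ observations. Then $\phi_t$ is a version of the conditional probability of $\{\sigma\le t\}$ given $\cG_t$, under each $\Pro_g$ and under $\Pro$.

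We have $(\phi_t-\phi_{t-1})^2=\phi_{t-1}^2-\phi_t^2+2\phi_t(\phi_t-\phi_{t-1})$ and
\[
\Exp_\Pro[\phi_t(\phi_t-\phi_{t-1})]=\Exp_\Pro[\phi_t\,\Pro(\sigma=t\mid\cG_t)]\le\Pro(\sigma=t).
\]
Also, $\phi_t\le\Pro(\sigma<\infty\mid\cG_t)$, and the right-hand side is a reverse martingale. Summing the first relation and applying Doob's inequality to the second, we obtain
\begin{equation}\label{phi}
\Exp_\Pro\sum_t(\phi_t-\phi_{t-1})^2\le2e^{-L},\qquad \Pro(\tau<\infty)\le e^{-L}/\eps,
\end{equation}
where $\tau=\inf\{t:\phi_t\ge\eps\}$.

\smallskip
\emph{Step 2: an upper bound on the increments.} Define the symmetric statistics
\[
r_t=\sqrt{\phi_t+\eps},\qquad s_t=\pi_tr_t,\qquad \Delta_t=s_t-s_{t-1}.
\]
Since $\Delta_t=r_{t-1}(\pi_t-\pi_{t-1})+\pi_t(r_t-r_{t-1})$,
\[
\Delta_t^2\le2(\phi_{t-1}+\eps)V_t+\frac{(\phi_t-\phi_{t-1})^2}{2\eps}\le 4\eps V_t+2V_t\one\{t>\tau\}+\frac{(\phi_t-\phi_{t-1})^2}{2\eps}.
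\]
Now $e^a\Exp_\Pro\le\Exp^a$ on nonnegative variables, and $e^{a-L}=\eps^2$. So \eqref{qv} and \eqref{phi} give
\begin{equation}\label{energy}
e^a\,\Exp_\Pro\sum_t\Delta_t^2\le7\eps .
\end{equation}

Next, $r_t/r_{t-1}\le\sqrt2\,e^{y/4}$ and $\pi_t/\pi_{t-1}\le e^{|Y_t|}$. If $\pi_t\le2\pi_{t-1}$, then $1+\log^+(s_t/s_{t-1})\le3+y$. Otherwise this quantity is at most $3+y+|Y_t|$, and $|\Delta_t|\le\sqrt2\,\pi_t\le3\sqrt{V_t}$. In both cases \eqref{taylor} implies
\[
\mathcal D(s_t^2,s_{t-1}^2)\le2(3+y)\Delta_t^2+6\,|\Delta_t|\,|Y_t|\sqrt{V_t}.
\]
From \eqref{energy}, \eqref{qv2} and the Cauchy--Schwarz inequality, we conclude that
\begin{equation}\label{upper}
e^a\,\Exp_\Pro\sum_{t\le512N}\mathcal D(s_t^2,s_{t-1}^2)\le14(3+y)\eps+Cb\sqrt\eps\le Cb\,e^{-y/4}.
\end{equation}

\smallskip
\emph{Step 3: a lower bound on the increments.} Fix $g\in\cA_0$. On $\{Z_t\le L/2+\log2\}$ we have $\pi_t^2\le4e^{-3L/4}$. Hence \eqref{cal} gives
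\[
\Exp_g[s_t^2]\le2\,\Exp_g[\pi_t^2]\le10\,e^{-L/2}.
\]
On $\{Z_t\ge a\}$ we have $s_t^2\ge(\phi_t+\eps)/4\ge e^{-L/16}/4$. Since $L\ge30$, on this event
\[
\mathcal D(s_t^2,\Exp_g[s_t^2])\ge s_t^2\Bigl(\frac{7L}{16}-\log40-1\Bigr)\ge\frac L{16}\,\phi_t .
\]
As $\mathcal D\ge0$ and $Z_t$ is symmetric, \eqref{ENT} yields
\[
\frac L{16}\,\Pro_g(\sigma\le t,\ Z_t\ge a)\le\frac L{16}\,\Exp_g[\phi_t;Z_t\ge a]\le t\,\Exp_g[\mathcal D(s_t^2,s_{t-1}^2)] .
\]
We average this over $g$ with weights $w_g$ and change the measure:
\[
\frac1t\,\Qro(\sigma\le t,\ a\le Z_t<a+1)\le\frac{e^{a+1}}t\,\Pro(\sigma\le t,\ Z_t\ge a)\le\frac{16e}{L}\,e^a\,\Exp_\Pro[\mathcal D(s_t^2,s_{t-1}^2)].
\]
Together with \eqref{upper}, this proves the lemma for $a\le L$.

If $a>L$, take $\phi_t=1$ for all $t\ge0$. Then $s_t=\sqrt2\,\pi_t$, so \eqref{energy} follows directly from \eqref{qv}. The rest of the argument is unchanged.
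\end{proof}

The next lemma shows that, at most times, $Z_t$ is unlikely to fall on both sides of a long interval.

\begin{lemma}\label{L5}
If {\rm(A)} holds, then for all real $x$ and all $\ell\ge1$,
\[
\sum_{t\le512N}\frac1t\sum_fu_f\,\Pro_f(Z_t\le x)\,\Pro_f(Z_t\ge x+\ell)\le\frac{Cb}\ell .
\]
\end{lemma}

\begin{proof}
Let $F_t=\min\{1,(Z_t-x)^+/\ell\}$. The product of the two probabilities is at most $\operatorname{Var}_fF_t$. By \eqref{ES}, the sum is therefore at most $\sum_{t\le512N}\Exp_\Qro[(F_t-F_{t-1})^2]$.

Let $J$ be the part of $[x,x+\ell]$ between $Z_{t-1}$ and $Z_t$. Its length is $|J|=\ell|F_t-F_{t-1}|\le|Y_t|$. The logistic function has slope at least $1/6$ on $[-1,1]$. If $|J|\le1$, then $V_t^a\ge|J|^2/36$ for all $a$ in a unit subinterval of $[x,x+\ell]$ that contains $J$. If $|J|>1$, then $V_t^a\ge1/36$ for all $a\in J$. In both cases
\[
(F_t-F_{t-1})^2\le\frac{36}{\ell^2}\int_x^{x+\ell}(1+|Y_t|)\,V_t^a\,da .
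\]
By Lemma~\ref{L3} and the Cauchy--Schwarz inequality, $\Exp_\Qro\sum_{t\le512N}(1+|Y_t|)V_t^a\le Cb$ for every $a$. This completes the proof.
\end{proof}

\subsection{Bounds for the expected sample sizes}
We first compare $M^1$ with a competing stopping time over a bounded time range.

\begin{lemma}\label{L6}
Under the assumptions of Lemma~\ref{L4}, the following hold.
\begin{enumerate}
\item[(a)] For any finite numbers $n_f\in[1,N]$,
\[
\sum_f\frac{u_f}{n_f}\sum_{t\le512n_f}\Pro_f(\sigma\le t<M^1)\le\frac{Cb}L .
\]
\item[(b)] For any positive integer $H\le512N$,
\[
\frac1H\sum_{t\le H}\sum_fu_f\,\Pro_f(\sigma\le t)\,\Pro_f(M^1>t)\le\frac{Cb}{\sqrt L}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Summing Lemma~\ref{L4} over $a=7L/8,\,7L/8+1,\dots$ shows that, for $x\ge1$,
\begin{equation}\label{occ}
\sum_{t\le512N}\frac1t\,\Qro(\sigma\le t,\ 7L/8\le Z_t<L+x)\le\frac{Cbx}L .
\end{equation}
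By \eqref{cm}, the event $E=\{Z_t<7L/8\text{ for some }t\ge\sigma\}$ has $\Qro(E)\le e^{-L/8}$.

(a) On $\{t<M^1\}$ we have $Z_t<L+1$. The terms with $Z_t<7L/8$ contribute at most $512\,\Qro(E)$. For the other terms, use $1/n_f\le512/t$ and \eqref{occ} with $x=1$.

(b) With $\ell=\sqrt L$, the product $\Pro_f(\sigma\le t)\Pro_f(M^1>t)$ is at most
\[
\Pro_f(Z_t\ge L+1+\ell)\,\Pro_f(Z_t\le L+1)+\Pro_f(\sigma\le t,\ 7L/8\le Z_t<L+1+\ell)+\Pro_f(E).
\]
For the first two terms, use $1/H\le1/t$ together with Lemma~\ref{L5} and \eqref{occ}.
\end{proof}

It remains to control large values of $M^1$. For this we need a competitor that is sure to stop.

\begin{lemma}\label{L7}
Let $\delta$ be a test for which $T^1$ has level $e^{-L}$. There is a stopping time $S$ of level $e^{-L}$ such that $\Exp_f[S]\le8\,\Exp_f[T]$ whenever $\Pro_f(d_T=1)\ge1/2$.
\end{lemma}

\begin{proof}
Apply $\delta$ repeatedly to fresh observations. Score $+2$ for each decision $1$ and $-1$ for each decision $0$. Let $S$ be the time at which the total score first reaches at least $3$.

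Consider $\exp(L\cdot\text{score}/3)$, set to zero if a run never ends. Under $g\in\cA_0$ it is a supermartingale, because $e^{-L}e^{2L/3}+e^{-L/3}\le1$. Hence $S$ has level $e^{-L}$.

If $\Exp_f[T]<\infty$ and $\Pro_f(d_T=1)\ge1/2$, each run has mean score at least $1/2$, and the final score is at most $4$. By Wald's identity, the expected number of runs is at most $8$, and $\Exp_f[S]\le8\,\Exp_f[T]$.
\end{proof}

\begin{lemma}\label{L8}
Let $S$ have level $e^{-L}$, let $\cB\subset\cA$, and let $n_f\in[1,\infty)$ satisfy $\Exp_f[S]\le8n_f$ for $f\in\cB$. Then
\begin{equation}\label{crude}
\sum_{f\in\cB}\frac{u_f}{n_f}\,\Exp_f[(M^1-S)^+]\le25 .
\end{equation}
If, in addition, {\rm(A)} holds and $n_f\le N$ for $f\in\cB$, then
\begin{equation}\label{tail}
\sum_{f\in\cB}\frac{u_f}{n_f}\,\Exp_f[(M^1-512n_f)^+]\le\frac{Cb}L .
\end{equation}
\end{lemma}

\begin{proof}
Let $R$ be a stopping time that is finite $\Pro_f$-a.s.\ for $f\in\cB$. Let $R_0=R$, and obtain $R_{k+1}$ by applying $S$ to the observations that follow $R_k$. Then $\Pro(R_k<\infty)\le e^{-kL}\Pro(R<\infty)$. For $f\in\cB$,
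\[
\Exp_f[(M^1-R)^+]\le\sum_{k\ge0}\Exp_f[R_{k+1}-R_k;\,M^1>R_k]\le8n_f\sum_{k\ge0}\Pro_f(M^1>R_k).
\]
By \eqref{cm}, $\Qro(M^1>R_k)\le e^{L+1}\Pro(R_k<\infty)$. Since $8e/(1-e^{-L})\le25$,
\begin{equation}\label{restart}
\sum_{f\in\cB}\frac{u_f}{n_f}\,\Exp_f[(M^1-R)^+]\le25\,e^L\,\Pro(R<\infty).
\end{equation}
The choice $R=S$ gives \eqref{crude}.

To prove \eqref{tail}, let $S_k$ be the time needed for $k$ consecutive applications of $S$. It has level $e^{-kL}$, and $\Exp_f[S_k]\le8kn_f$ for $f\in\cB$. Set
\[
\tau=\inf\{t:Z_t\ge2L\},\qquad v_f=\Pro_f(\tau>256n_f),\qquad e_f=\Pro_f(Z_t\le3L\text{ for some }t\ge S_4).
\]
By \eqref{cm}, $\sum_fu_fe_f\le e^{-L}$. For $f\in\cB$ and $128n_f\le t\le256n_f$, we have $\Pro_f(Z_t\le2L)\ge v_f$. By Markov's inequality for $S_4$, we also have $\Pro_f(Z_t\ge3L)\ge3/4-e_f$. The sum of $1/t$ over this range is at least $1/3$. Distinguishing the cases $e_f>1/4$ and $e_f\le1/4$, we get
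\[
v_f\le4e_f+6\sum_{t\le256N}\frac1t\,\Pro_f(Z_t\le2L)\,\Pro_f(Z_t\ge3L).
\]
Lemma~\ref{L5} now gives $\sum_{f\in\cB}u_fv_f\le Cb/L$.

Let $\tau'$ be the rule $\tau$ applied to $X_1,X_3,\dots$, and let $S'$ be the rule $S_2$ applied to $X_2,X_4,\dots$. Then $R=2\min\{\tau',S'\}$ is a stopping time, and $\Pro(R<\infty)\le2e^{-2L}$ by \eqref{ville}. Under $\Pro_f$, the times $\tau'$ and $S'$ are independent, so
\[
\Exp_f[(R-512n_f)^+]\le2\,\Exp_f[S';\,\tau'>256n_f]\le32\,n_fv_f .
\]
Adding this bound to \eqref{restart} proves \eqref{tail}.
\end{proof}

\section{Optimality Properties}\label{S4}

\subsection{Uniform almost optimality}
The first theorem says that mixture tests form an almost complete class.

\begin{theorem}\label{T1}
Let $0<\alpha,\beta\le1/8$ and $\delta=(T,d_T)\in\ccab$. Suppose that {\rm(A)} holds, and that $\Exp_f[T]\le N$ whenever $f\in\cA$ and $\Exp_f[T]<\infty$.
\begin{enumerate}
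\item[(a)] There is a mixture test in $\ccab$, with $u_j$ supported on $\cA_j$, such that
\begin{align}
\Exp_f[M]&\le\Bigl(1+\frac{Cb}{|\log\alpha|}+C\beta\Bigr)\Exp_f[T]\qquad\text{for all }f\in\cA_1,\label{a1}\\
\Exp_f[M]&\le\Bigl(1+\frac{Cb}{|\log\beta|}+C\alpha\Bigr)\Exp_f[T]\qquad\text{for all }f\in\cA_0.\label{a0}
\end{align}
Inequality \eqref{a1} also holds for tests of power one, that is, for $\beta=0$ and $M^0=\infty$.
\item[(b)] There is a mixture test in $\ccab$, with $u_0=u_1$, such that \eqref{main} holds for all $f\in\cA$.
\item[(c)] Without assumption {\rm(A)}, parts {\rm(a)} and {\rm(b)} hold with each factor replaced by $58$.
\end{enumerate}
\end{theorem}

\begin{proof}
We use the following inequality, valid for any times $M,T$ and any $n\ge1$:
\begin{equation}\label{split}
M\le T+\sum_{1\le t\le512n}\one\{T\le t<M\}+(M-512n)^+ .
\end{equation}

(a) Let $L=|\log\alpha|$ and $\cB=\{f\in\cA_1:\Exp_f[T]<\infty\}$. If $\cB$ is empty, any calibrated pair will do for $M^1$, and one exists by Lemma~\ref{L2} with $\Phi_f=0$. Otherwise, choose finite numbers $n_f\in[\Exp_f[T],N]$ for $f\in\cB$. We claim that every calibrated pair with $u$ supported on $\cB$ satisfies
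\begin{equation}\label{avg}
\sum_{f\in\cB}\frac{u_f}{n_f}\,\Exp_f[M^1]\le1+512\beta+\frac{Cb}L .
\end{equation}

For $f\in\cB$ we have $\Pro_f(d_T=1)\ge1-\beta$. So Lemma~\ref{L7} provides a stopping time $S$ to which Lemma~\ref{L8} applies. By \eqref{crude}, the left-hand side of \eqref{avg} is at most $33$, even without (A). This proves the claim for $L<30$. For $L\ge30$, apply \eqref{split} to $M^1$ with $n=n_f$, and note that
\[
\Pro_f(T\le t<M^1)\le\Pro_f(T^1\le t<M^1)+\beta .
\]
The claim then follows from Lemma~\ref{L6}(a) with $\sigma=T^1$ and from \eqref{tail}.

Now take $n_f=\Exp_f[T]$, and apply Lemma~\ref{L2} with $\Phi_f=\Exp_f[M^1]/n_f$. This gives weights for which $M^1$ has level $\alpha$ and satisfies \eqref{a1}. Construct $M^0$ in the same way, with the hypotheses exchanged. Since $M\le M^j$ and $\{d_M=j\}\subset\{M^j<\infty\}$, the resulting test has the required properties.

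(b) Let $\cB=\{f\in\cA:\Exp_f[T]<\infty\}$, which we may again assume to be nonempty, and let $n_f=\Exp_f[T]$. Split $\cB$ into $\cB_0$ and $\cB_1$ so that $\Pro_f(d_T=j)\ge1/2$ for $f\in\cB_j$. Let $L=\min\{|\log\alpha|,|\log\beta|\}$. Take a weight $u=u_0=u_1$ on $\cB$, and weights $w_0,w_1$ such that both pairs are calibrated.

Lemmas~\ref{L7} and~\ref{L8} apply to $M^j$ on the set $\cB_j$. From \eqref{crude} we obtain
\[
\sum_f\frac{u_f}{n_f}\,\Exp_f[M]\le8+2\cdot25=58 .
\]
This suffices when $L<30$. For $L\ge30$, we use \eqref{split} together with
\[
\{T\le t<M\}\subset\{T^0\le t<M^0\}\cup\{T^1\le t<M^1\}.
\]
By Lemma~\ref{L6}(a) for $j=0,1$, the middle term of \eqref{split} contributes at most $Cb/L$ to $\sum_fu_f\Exp_f[M]/n_f$. For $f\in\cB_j$, the last term is at most $(M^j-512n_f)^+$, so by \eqref{tail} it also contributes at most $Cb/L$. Thus $\sum_fu_f\Exp_f[M]/n_f\le1+Cb/L$, and the second part of Lemma~\ref{L2} completes the proof.

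(c) Apply Lemma~\ref{L2} to the bounds $33$ and $58$ obtained above.
\end{proof}

\begin{remark}
The order $b/|\log\alpha|$ cannot be improved for constant thresholds. Test two simple Bernoulli hypotheses with $f_1(1)=f_0(0)=e^b/(1+e^b)$ and $b\ge2$. Let $\beta=0$ and $\alpha=e^{-kb}/2$, with $k\in\mathbb N$. The log-likelihood ratio moves in steps of $\pm b$. The time $\tau_j$ at which it first reaches $jb$ has $\Pro_{f_0}(\tau_j<\infty)=e^{-jb}$, and its mean under $f_1$ is proportional to $j$. A constant threshold therefore requires $j\ge k+1$. On the other hand, using $\tau_k$ with probability $1/4$ and $\tau_{k+1}$ otherwise also gives level $\alpha$. The ratio of the two means is at least $1+1/(4k+3)\ge1+b/(7|\log\alpha|)$.
\end{remark}

\begin{remark}
Part (a) extends to any number of disjoint hypotheses $\cA_1,\dots,\cA_m$. Require $\Pro_f(d_T=j)\le\alpha_j$ for $f\in\bigcup_{i\ne j}\cA_i$, where $\sum_j\alpha_j\le1/8$. Construct $M^j$ as above, with $\bigcup_{i\ne j}\cA_i$ as the null, and stop at $\min_jM^j$. Under $\cA_j$ the factor is $1+Cb/|\log\alpha_j|+C\sum_{i\ne j}\alpha_i$, where $C$ does not depend on $m$.
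\end{remark}

\subsection{Almost minimaxity}
Let $n_1$ be the smallest sample size of a (randomized) \emph{non-sequential} test with
\[
\Pro_g(d=1)\le\alpha\quad\text{for all }g\in\cA_0,\qquad \Pro_f(d=1)\ge1/2\quad\text{for all }f\in\cA_1 .
\]
Define $n_0$ in the same way, with the hypotheses and decisions exchanged and with $\beta$ in place of $\alpha$.

\begin{theorem}\label{T2}
Let $0<\alpha,\beta\le1/8$. Suppose that $n_0$ and $n_1$ are finite, and that {\rm(A)} holds with $N\ge\max\{n_0,n_1\}$. Set $\eps_1=Cb/\sqrt{|\log\alpha|}$ and $\eps_0=Cb/\sqrt{|\log\beta|}$, with a sufficiently large absolute constant $C$. Then every $\delta\in\ccab$ satisfies
\begin{equation}\label{lb}
\sup_{f\in\cA_1}\Exp_f[T]\ge(1-\beta-\eps_1)\,n_1,\qquad \sup_{f\in\cA_0}\Exp_f[T]\ge(1-\alpha-\eps_0)\,n_0 .
\end{equation}
Moreover, there is a mixture test in $\ccab$ such that
\begin{equation}\label{ub}
\sup_{f\in\cA_1}\Exp_f[M]\le(1+\eps_1)\,n_1,\qquad \sup_{f\in\cA_0}\Exp_f[M]\le(1+\eps_0)\,n_0 .
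\end{equation}
\end{theorem}

\begin{proof}
By symmetry, it is enough to treat $\cA_1$ and $M^1$. Let $L=|\log\alpha|$.

For \eqref{ub}, take as competitor a non-sequential test that attains $n_1$. Let $\sigma=n_1$ if it decides $1$, and $\sigma=\infty$ otherwise. Lemmas~\ref{L7} and~\ref{L8} apply with $\cB=\cA_1$ and $n_f=n_1$. For $f\in\cA_1$ and $t\ge n_1$ we have $\Pro_f(\sigma\le t)\ge1/2$. So \eqref{split} gives
\[
\Exp_f[M^1]\le n_1+2\sum_{t\le512n_1}\Pro_f(\sigma\le t)\,\Pro_f(M^1>t)+\Exp_f[(M^1-512n_1)^+].
\]
Let $(u,w)$ be calibrated, with $u$ supported on $\cA_1$. If $L\ge30$, then Lemma~\ref{L6}(b) and \eqref{tail} yield $\sum_fu_f\Exp_f[M^1]\le(1+\eps_1)n_1$. If $L<30$, the same bound follows from \eqref{crude}. Lemma~\ref{L2} now gives \eqref{ub}.

For \eqref{lb}, we may assume that $L\ge30$ and $n_1\ge2$, since otherwise the bound is trivial. Let $\delta\in\ccab$. Apply Lemma~\ref{L2} and Lemma~\ref{L6}(b) to
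\[
\Phi_f=\frac1{n_1}\sum_{t\le n_1}\Pro_f(T^1\le t)\,\Pro_f(M^1>t),\qquad f\in\cA_1 .
\]
We obtain a rule $M^1$ of level $\alpha$ with $\Phi_f\le\eps_1/2$ for all $f\in\cA_1$.

Consider the test that decides $1$ exactly when $M^1\le n_1-1$. It uses $n_1-1$ observations. By the minimality of $n_1$, some $f\in\cA_1$ has $\Pro_f(M^1>n_1-1)>1/2$. For this $f$ we get $\sum_{t<n_1}\Pro_f(T^1\le t)\le\eps_1n_1$, and therefore
\[
\Exp_f[T]\ge\sum_{t=0}^{n_1-1}\bigl(1-\beta-\Pro_f(T^1\le t)\bigr)\ge(1-\beta-\eps_1)\,n_1 .\qedhere
\]
\end{proof}

\subsection{Infinite hypotheses}\label{S43}
Since the constants do not depend on the number of densities, the results pass to the limit. The hypotheses in the next corollary may touch, as they do for tests of power one without an indifference zone.

\begin{corollary}\label{C1}
Let $\cA$ be a compact metric space of positive densities such that $f\mapsto f(x)$ is continuous for every $x$. Let $\cA_0$ and $\cA_1$ be closed subsets. Then Theorems~\ref{T1} and~\ref{T2} hold, with Borel probability measures as weights.
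\end{corollary}

\begin{proof}
For Theorem~\ref{T1}, choose a countable set with the following property. In each of $\cA_0$, $\cA_1$ and $\cA$ it is dense, and its points $(f,\Exp_f[T])$ are dense in the finite part of the graph of $f\mapsto\Exp_f[T]$ over that class. Apply the theorem to finite subsets that increase to this set, and extract a weakly convergent subsequence of the weights. Along it, each $Z_t$ converges at every sample point.

By Fatou's lemma, the limiting weights satisfy \eqref{cal} and the bounds on $\Exp_f[M]$ at every point of the countable set. By Scheff\'e's lemma, the probabilities in \eqref{cal} and the expectations $\Exp_f[M]$ are lower semicontinuous in the density. Hence these bounds extend to all densities.

The same argument proves \eqref{ub}. Finally, the critical functions based on $n_1-1$ observations form a weak$^*$ compact set, and each error constraint is closed. So some finite subfamilies of $\cA_0$ and $\cA_1$ already require $n_1$ observations. The same is true for $n_0$, and \eqref{lb} follows from the finite case.
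\end{proof}

\section{How to Select the Weights in Symmetric Problems}\label{S5}

\subsection{Uniform weights}
In general, our weights come from a fixed point and depend on the competing test. In symmetric problems they are explicit. Suppose that a group of measurable bijections of the sample space permutes the laws in $\cA_0$ transitively, and also those in $\cA_1$. Let $u$ and $w$ be uniform on the finite sets $\cA_1$ and $\cA_0$. Wald's weighted SPRT stops at
\[
W=\inf\{t:Z_t(u,w)\notin(\log\beta,|\log\alpha|)\}
\]
and accepts $\Hyp_1$ if the exit is through the upper threshold.

\begin{corollary}\label{C2}
Let $0<\alpha,\beta\le1/8$. Suppose that {\rm(A)} holds with $N\ge\Exp_f[W]$ for all $f\in\cA_0\cup\cA_1$. Then this test belongs to $\ccab$, and
\[
\max_{f\in\cA_1}\Exp_f[W]\le\Bigl(1+\frac{Cb}{|\log\alpha|}+C\beta\Bigr)\inf_{\delta\in\ccab}\max_{f\in\cA_1}\Exp_f[T].
\]
The same holds for $\cA_0$, with $\alpha$ and $\beta$ exchanged.
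\end{corollary}

\begin{proof}
The measures $\Qro$ and $\Pro$ are invariant when a group element is applied to all observations, and hence so is $Z$. The law of $Z$ is therefore the same under all $g\in\cA_0$, and the same under all $f\in\cA_1$. By \eqref{ville} and its analogue for $-Z$, the test is in $\ccab$ and $(u,w)$ is calibrated.

Let $\delta\in\ccab$ and $n=\max_{f\in\cA_1}\Exp_f[T]$. If $n>N$, there is nothing to prove. Otherwise use \eqref{avg} with $n_f=n$. The result follows, since $W\le M^1$ and $\Exp_f[M^1]$ does not depend on $f\in\cA_1$.
\end{proof}

\subsection{Detection in many channels}
Consider $K$ independent Gaussian channels. Under $\Pro_0$ the observations are standard normal vectors in $\mathbb R^K$. Under $\Pro_i$, $1\le i\le K$, the $i$th coordinate has mean $\theta>0$. Let $I=\theta^2/2$. By Lemma~\ref{L1}(ii), assumption (A) holds with $b=6+12\theta^2$ and $N=\infty$, for every $K$. Corollary~\ref{C2} thus shows that the MiLRT with uniform weights is almost minimax, with a bound that does not depend on $K$. Theorem~\ref{T2} determines its performance.

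\begin{corollary}\label{C3}
Fix $\theta$. As $\alpha,\beta\to0$ at arbitrary rates, and uniformly in $K\ge1$,
\begin{align*}
\inf_{\delta\in\ccab}\max_{1\le i\le K}\Exp_i[T]\ \sim\ \max_{1\le i\le K}\Exp_i[W]&\ \sim\ \frac{|\log\alpha|+\log K}I,\\
\inf_{\delta\in\ccab}\Exp_0[T]\ \sim\ \Exp_0[W]&\ \sim\ \frac{\bigl(\sqrt{|\log\beta|}+\sqrt{\log K}\bigr)^2}I .
\end{align*}
\end{corollary}

\begin{proof}
By Theorem~\ref{T2} and Corollary~\ref{C2}, it suffices to find $n_1$ and $n_0$. This is a standard truncated second moment calculation, as in Ingster and Suslina (2003). For a sample of size $n$, let $\xi=n^{-1/2}\sum_{t\le n}X_t$ and $\mu=\theta\sqrt n$, so that $In=\mu^2/2$. Set $z=\sqrt{2\log K}$.

A standard normal variable exceeds $x\ge0$ with probability at most $e^{-x^2/2}/2$. Hence, comparing $\max_i\xi_i$ with $\sqrt{2\log(K/\alpha)}$ meets the requirements for $n_1$ once $\mu\ge\sqrt{2\log(K/\alpha)}$. Comparing it with $z$ meets the requirements for $n_0$ once $\mu\ge z+\sqrt{2|\log\beta|}$.

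For the lower bounds, let $\Qro=K^{-1}\sum_i\Pro_i$. Its likelihood ratio with respect to $\Pro_0$ is $K^{-1}\sum_ie^{\mu\xi_i-\mu^2/2}$. Truncate the $i$th term to the event $\{\xi_i\le\mu+2\}$. This removes mean at most $0.03$ and leaves variance at most $K^{-1}e^{\mu^2/2+2\mu}$. So every event $A$ satisfies
\[
|\Qro(A)-\Pro_0(A)|\le0.03+\bigl\{\Pro_0(A)\,K^{-1}e^{\mu^2/2+2\mu}\bigr\}^{1/2}.
\]
If the left-hand side is at least $3/8$, it follows that
\begin{equation}\label{mu}
\mu\ge\sqrt{2\log(K/\Pro_0(A))}-3 .
\end{equation}
Taking $A=\{d=1\}$ for a test that attains $n_1$ gives the required lower bound on $n_1$.

For a test that attains $n_0$, take $A=\{d=0\}$. Then $\Pro_0(A)\ge1/2$ and $\Qro(A)\le\beta$, and \eqref{mu} gives $\mu\ge z-3$. There is an absolute constant $c\ge3$ such that $\Pro_0(\max_i\xi_i\ge z-c)\ge3/4$ for all $K$. Consequently,
\[
\beta\ge\Qro(A)\ge\frac1{4K}\,e^{\mu(z-c)-\mu^2/2},
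\]
which implies $(\mu-z+c)^2\ge2|\log\beta|-2cz-3$. Since $\mu-z+c\ge0$, we obtain
\[
\mu\ge z+\sqrt{2|\log\beta|}-c-\sqrt{2cz+3}.
\]
The last two terms are $o(z+\sqrt{|\log\beta|})$, uniformly in $K$.
\end{proof}

The cross term $2\sqrt{\log K\,|\log\beta|}$ corresponds to the square-root correction that Fellouris and Tartakovsky (2013) found for their tests when $K$ is fixed. Corollary~\ref{C3} shows that this term is of first order when $\log K$ is comparable to $|\log\beta|$. In that range the further term $\log K$ is also of first order, and no test can avoid either of them.

\section{Conclusion}\label{S6}

We have shown that restricting attention to mixture tests with constant thresholds costs a fraction of the expected sample size of order at most $b/\min\{|\log\alpha|,|\log\beta|\}$, however large the hypotheses are. We have also reduced the minimax sequential problem to a fixed-sample one.

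The results have three limitations. We have not optimized the absolute constants, and the values given by the proofs are large. The weights are explicit only in symmetric problems. For a single fixed problem, renewal theory gives finer expansions than our uniform bounds, especially when the log-likelihood ratios are neither bounded nor Gaussian and $b$ must grow with $N$. It would be of interest to compute the weights efficiently, and to extend the argument to dependent observations, where exchangeability is not available.

\section*{References}
{\small
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=1pt}
\item Agrawal, S., Ram, A. and Ramdas, A. (2025). On stopping times of power-one sequential tests: tight lower and upper bounds. arXiv:2504.19952.
\item Boucheron, S., Lugosi, G. and Massart, P. (2013). \emph{Concentration Inequalities: A Nonasymptotic Theory of Independence}. Oxford University Press.
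\item Degenne, R. and Serr\'e, G. (2026). The optimal rates of sequential testing and bandit identification. arXiv:2612.05673.
\item Fellouris, G. and Tartakovsky, A. G. (2013). Almost optimal sequential tests of discrete composite hypotheses. \emph{Statist. Sinica} {\bf 23}, 1717--1741.
\item Fellouris, G. and Tartakovsky, A. G. (2016). Multichannel sequential detection, Part I: non-i.i.d.\ data. arXiv:1601.03379.
\item Friedgut, E. and Kalai, G. (1996). Every monotone graph property has a sharp threshold. \emph{Proc. Amer. Math. Soc.} {\bf 124}, 2993--3002.
\item Gr\"unwald, P., de Heide, R. and Koolen, W. (2024). Safe testing. \emph{J. Roy. Statist. Soc. Ser. B} {\bf 86}, 1091--1128.
\item Ingster, Yu. I. and Suslina, I. A. (2003). \emph{Nonparametric Goodness-of-Fit Testing Under Gaussian Models}. Springer.
\item Jia, Z., Polyanskiy, Y. and Wu, Y. (2023). Entropic characterization of optimal rates for learning Gaussian mixtures. \emph{Proc. 36th Conference on Learning Theory}.
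\item Kiefer, J. and Sacks, J. (1963). Asymptotically optimum sequential inference and design. \emph{Ann. Math. Statist.} {\bf 34}, 705--750.
\item Kiefer, J. and Weiss, L. (1957). Some properties of generalized sequential probability ratio tests. \emph{Ann. Math. Statist.} {\bf 28}, 57--74.
\item Lai, T. L. (1988). Nearly optimal sequential tests of composite hypotheses. \emph{Ann. Statist.} {\bf 16}, 856--886.
\item Liu, J. and Song, Y. (2026). Sequential multiple testing: a second-order asymptotic analysis. arXiv:2603.04685.
\item Lorden, G. (1967). Integrated risk of asymptotically Bayes sequential tests. \emph{Ann. Math. Statist.} {\bf 38}, 1399--1422.
\item Lorden, G. (1976). 2-SPRT's and the modified Kiefer--Weiss problem of minimizing an expected sample size. \emph{Ann. Statist.} {\bf 4}, 281--291.
\item Lorden, G. (1977). Nearly-optimal sequential tests for finitely many parameter values. \emph{Ann. Statist.} {\bf 5}, 1--21.
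\item Nash, J. (1951). Non-cooperative games. \emph{Ann. of Math.} {\bf 54}, 286--295.
\item Pollak, M. (1978). Optimality and almost optimality of mixture stopping rules. \emph{Ann. Statist.} {\bf 6}, 910--916.
\item Robbins, H. (1970). Statistical methods related to the law of the iterated logarithm. \emph{Ann. Math. Statist.} {\bf 41}, 1397--1409.
\item Rossignol, R. (2006). Threshold for monotone symmetric properties through a logarithmic Sobolev inequality. \emph{Ann. Probab.} {\bf 34}, 1707--1725.
\item Schwarz, G. (1962). Asymptotic shapes of Bayes sequential testing regions. \emph{Ann. Math. Statist.} {\bf 33}, 224--236.
\item Wald, A. (1947). \emph{Sequential Analysis}. Wiley.
\item Wald, A. and Wolfowitz, J. (1948). Optimum character of the sequential probability ratio test. \emph{Ann. Math. Statist.} {\bf 19}, 326--339.
\item Zerdy, G. C. (1980). Risk of asymptotically optimum sequential tests. \emph{Ann. Statist.} {\bf 8}, 1110--1122.
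\end{list}}

\end{document}
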